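\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tot}{\mathrm{tot}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ev}{ev}
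\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Ellipticity modulo two of $G$-manifolds is a property of their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if two closed, simply connected Riemannian manifolds with compact groups of isometries have isometric orbit spaces, then one is elliptic over $\F_2$ if and only if the other is. When the orbit space has no boundary this holds over every field, hence for rational ellipticity. In general it fails in every characteristic other than two. We also replace the zero entropy assumption in the ellipticity criterion of Khalili Samani and Radeschi by a weaker, purely topological one. The positive results follow from an exact comparison of path spaces filtered by length.
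\end{abstract}

\maketitle

\section{Introduction}

A closed, simply connected manifold $M$ is \emph{elliptic over a field $k$} if the function
\[
s_M(i;k)=\sum_{j\le i}\dim H_j(\Omega M;k)
\]
grows at most polynomially. For $k=\Q$ this is rational ellipticity, which the Bott-Grove-Halperin conjecture predicts in non-negative curvature. By the rational dichotomy \cite[Ch.~33]{FHT01} and universal coefficients, $M$ is rationally elliptic as soon as $s_M(\,\cdot\,;k)$ is subexponential for one field $k$.

If a compact Lie group $G$ acts isometrically on $M$, rational ellipticity can often be read off from the orbit space. It is known to hold in each of these cases:
\begin{itemize}
\item The action has cohomogeneity one (Grove-Halperin \cite{GH87}), or is polar with a flat or spherical section (Grove-Ziller \cite{GZ12}).
\item The action has cohomogeneity two and $M$ is almost non-negatively curved (Grove-Wilking-Yeager \cite{GWY19}).
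\item $M/G$ is isometric to a quotient $N/H$, where $N$ is closed and has zero topological entropy (Khalili Samani-Radeschi \cite[Theorem A]{KR25}).
\end{itemize}
The last criterion, which builds on Paternain-Petean \cite{PP06}, implies the others. Its authors asked whether it suffices that $N$ be rationally elliptic. Mendes, Minuzzo and Radeschi \cite{MMR25} showed that it does not. They also characterized rational ellipticity in terms of $M/G$ for variationally complete actions satisfying an orientability condition.

In this paper we show that the question has a positive answer for all actions once $\Q$ is replaced by $\F_2$, and a positive answer as asked if the orbit space has no boundary. To allow arbitrary fundamental groups, let $\Omega^TN$ be the space of based loops of length $<T$. We say that a closed manifold $N$ has \emph{subexponential loop growth over $k$} if, for some $C\ge 1$, the rank of
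\[
H_*(\Omega^TN;k)\to H_*(\Omega^{CT}N;k)
\]
grows subexponentially in $T$. Since any two metrics on $N$ are bi-Lipschitz equivalent, this does not depend on the metric.

\begin{maintheorem}\label{T:A}
Let compact Lie groups $G$ and $H$ act isometrically on closed Riemannian manifolds $M$ and $N$, with both orbit spaces isometric to $X$. Let $k=\F_2$, or let $k$ be any field if $X$ has no boundary. If $M$ is simply connected and $N$ has subexponential loop growth over $k$, then $s_M(\,\cdot\,;k)$ is subexponential. In particular, $M$ is rationally elliptic.
\end{maintheorem}

\begin{remark}
Zero topological entropy implies subexponential loop growth over every field (Lemma \ref{L:slow}), so Theorem \ref{T:A} contains \cite[Theorem A]{KR25}. There, entropy has to vanish for the very metric which induces the given quotient. Here it is enough that it vanish for some metric on $N$, invariant or not. We do not treat the version for manifold submetries, \cite[Theorem B]{KR25}.
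\end{remark}

For simply connected $N$ the statement becomes symmetric.

\begin{maintheorem}\label{T:B}
Let $M/G\cong X\cong N/H$ and $k$ be as above, with $M$ and $N$ simply connected. Then there is a constant $C$ such that $s_M(i;k)\le Ci^C s_N(Ci;k)$ for all $i\geq 1$. In particular:
\begin{enumerate}
\item $M$ is elliptic over $\F_2$ if and only if $N$ is.
\item If $X$ has no boundary, then $M$ is rationally elliptic if and only if $N$ is.
\end{enumerate}
\end{maintheorem}

Both theorems come from the following one, which has no assumption on the topology of either manifold. Write $\Omega^T(L,p)$ for the space of paths of length $<T$ from a submanifold $L$ to a point $p$.

\begin{maintheorem}\label{T:C}
Let $M/G\cong X\cong N/H$ and $k$ be as above. Let $L\subset M$ and $L'\subset N$ be principal orbits over the same point of $X$, and let $p\in M$ and $p'\in N$ lie in principal orbits over the same point of $X$. Then for all $0<T\le T'\le\infty$ the maps
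\[
H_*(\Omega^T(L,p);k)\to H_*(\Omega^{T'}(L,p);k),\qquad H_*(\Omega^T(L',p');k)\to H_*(\Omega^{T'}(L',p');k)
\]
have the same rank. If $X$ has no boundary, this holds in each degree separately.
\end{maintheorem}

The proof in \cite{KR25} uses that the energy functionals on these two path spaces have the same critical points. Theorem \ref{T:C} says that the critical points also cancel in the same way, although their indices may differ. The closest earlier result is due to Wiesendorf \cite[Theorem C]{Wie14}, who proved for singular Riemannian foliations that tautness, the absence of any cancellation, is a property of the quotient.

Finally, the restriction on the field cannot be removed.

\begin{maintheorem}\label{T:D}
There are closed, simply connected $SO(n)$-manifolds $\Sigma_n$, $n\ge3$, with mutually isometric orbit spaces, such that $\Sigma_n$ is elliptic over every field of characteristic $\ne2$ when $n$ is odd, and over no field when $n$ is even.
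\end{maintheorem}

Over $\Q$ the first such examples are those of \cite{MMR25}. Ours are Brieskorn manifolds. For $n\ge4$ their principal orbits are simply connected, so they satisfy the orientability condition of \cite{MMR25}.

To prove Theorem \ref{T:C}, we attach a differential graded category to each small ball in $X$, in such a way that gluing these categories computes the homology of path spaces. In codimension at most two they are made of the cycles of Bott and Samelson \cite{BS58}. We extend them over the deeper strata by truncation, in the manner of Deligne's construction of the intersection complex \cite{GM83}. The main point is that the degree of truncation is determined by the metric of $X$.

The paper is organized as follows. Section \ref{S:prelim} fixes notation and recalls known facts. Section \ref{S:systems} explains how to recover path spaces from local data. We prove Theorem \ref{T:C} in Section \ref{S:C}, Theorems \ref{T:A} and \ref{T:B} in Section \ref{S:AB}, and Theorem \ref{T:D} in Section \ref{S:D}.

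\section{Preliminaries}\label{S:prelim}

The manifolds $M$ and $N$ are connected, metrics are smooth, and homology has coefficients in $k$.

\subsection{Orbit spaces}\label{SS:orbit}
Let $\pi:M\to X$ be the quotient map. We write $L_x=\pi^{-1}(x)$ and $\hat U=\pi^{-1}(U)$. For $z\in X$ and $o\in L_z$, split the slice representation of $K=G_o$ as $V_0\oplus V$, where $V_0$ is the fixed subspace, and set $\cd(z)=\dim V/K$. Since $V_0$ is the maximal Euclidean factor of the tangent cone at $z$, the function $\cd$ depends only on the metric space $X$. The sets $X_q=\{\cd\le q\}$ are open. The points of $X_0$ correspond to principal orbits and are called \emph{regular}. The space $X$ has no boundary if and only if $\cd$ never equals $1$.

An open ball $B$ centered at $z$ is \emph{small} if its radius is less than the normal injectivity radius of $L_z$. Put $\cd(B)=\cd(z)=q$ and $B^*=B\cap X_{q-1}$. For $q\geq1$, let $S\subset V$ be a small sphere about the origin, viewed in $\hat B$ through the exponential map. Let $F\subset S$ be a principal $K$-orbit and $d=\dim F$, so that $\dim S=d+q-1$. The slice theorem gives the following facts:
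\begin{itemize}
\item $\hat B\to L_z$ is a disc bundle. For regular $x\in B$ it restricts to a bundle $L_x\to L_z$ with fiber $F$.
\item $B\setminus B^*$ is the image of a ball in $V_0$, and the inclusion $\hat B^*\to\hat B$ has homotopy fiber $S$.
\item If $B_1\subset B$ is small and $\cd(B_1)=\cd(B)$, then both balls have the same $d$, and $\hat B_1^*\to\hat B^*$ is a homotopy equivalence.
\end{itemize}

The set $X_2$ is a Riemannian orbifold \cite{LT10}. The local group $W$ of a small ball $B\subset X_2$ is a finite group of rotations of a plane, is generated by one reflection, or is dihedral. Accordingly, $B$ has zero, one or two boundary faces.

\subsection{Path spaces}
For $U\subset X$ open, $\Omega_U(L_x,p)$ is the space of $H^1$ paths $[0,1]\to\hat U$ from $L_x$ to $p$, and $\Omega^T_U(L_x,p)$ consists of those of length $<T$. If $B$ is a small ball with $\cd(B)\ge1$, $x\in B$ is regular and $p\in\hat B^*$, then
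\begin{equation}\label{E:local}
\Omega_B(L_x,p)\simeq F,\qquad\text{and}\qquad\Omega_{B^*}(L_x,p)\simeq F\times\Omega S\quad\text{if }\cd(B)\ge2.
\end{equation}
Indeed, these are the homotopy fibers of $F\to V$ and of $F\to S$, and the latter map is null-homotopic when it is not onto. The inclusion of the second space in the first is the projection to $F$. For $p\in S$, the splitting is compatible with concatenation by loops in $S$.

Let $\mathfrak g$ be the Lie algebra of $G$ and let $\eta^*$ denote the action field of $\eta$. The \emph{horizontal length} of a path is
\[
\ell^h(\gamma)=\inf_{\eta\in L^2([0,1],\mathfrak g)}\int_0^1|\dot\gamma+\eta^*|\,dt .
\]
It is the integral of the norm of the part of $\dot\gamma$ normal to the orbits, and it is at least the length of $\pi\circ\gamma$.

\begin{lemma}\label{L:gauge}
The set $\{\ell^h<T\}$ is open in $\Omega_U(L_x,p)$, and the inclusion of $\Omega^T_U(L_x,p)$ in it is a homotopy equivalence.
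\end{lemma}
\begin{proof}
The condition $\int|\dot\gamma+\eta^*|<T$ is open in $\gamma$ and convex in $\eta$. A partition of unity gives a continuous choice $\gamma\mapsto\eta_\gamma$ satisfying it. Solve $g_s^{-1}\dot g_s=s\eta_\gamma$ with $g_s(1)=e$. The homotopy $\gamma\mapsto g_s\gamma$, $0\le s\le1$, preserves $\ell^h$, ends in $\Omega^T_U(L_x,p)$, and preserves this subspace by convexity.
\end{proof}

\begin{remark}\label{R:connected}
Let $E\to E'$ be the quotient map of a free isometric action of a compact group. The same argument, together with horizontal lifting, shows that $\Omega^T(\tilde L,\tilde p)\to\Omega^T(L,p)$ is a homotopy equivalence, where $\tilde L$ is the preimage of a submanifold $L\subset E'$ and $\tilde p$ lies over $p$. Embed $G$ in $U(n)$ and apply this to
\[
M\leftarrow U(n)\times M\to U(n)\times_GM.
\]
The last space is a $U(n)$-manifold with orbit space $X$. Hence in Theorem \ref{T:C} we may assume that $G$ and $H$ are connected.
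\end{remark}

\subsection{Differential graded categories}
We use the standard homotopy theory of dg categories over $k$, see \cite{Toe07,Lur}. Our dg categories are non-negatively, homologically graded, and are considered up to quasi-equivalence. Tensor products, limits and colimits are derived, and natural transformations are homotopy coherent. A dg category is \emph{connected} if it is non-empty and all its objects are equivalent. We recall four facts.

\begin{enumerate}
\item Let $\Mod(\cC)$ be the $\infty$-category of functors from $\cC$ to chain complexes. Restriction along a functor has a left adjoint, called induction, and a right adjoint. With respect to restriction, $\Mod$ takes colimits to limits.
\item For a space $Y$, let $k[Y]$ have the points of $Y$ as objects and chains on spaces of Moore paths as morphisms. Its modules are local systems of complexes on $Y$. The functor $k[\,\cdot\,]$ is left adjoint to $\cC\mapsto|\cC|$, the space of objects and equivalences of $\cC$. One has $\pi_1(|\cC|,x)=H_0\cC(x,x)^\times$ and $\pi_{i+1}(|\cC|,x)=H_i\cC(x,x)$ for $i\ge1$.
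\item There is a natural quotient $\cC\to\tau_{\le j}\cC$, which preserves homology in degrees $\le j$ and kills the rest.
\item Let $Y_i\subset Y$ be open sets, indexed monotonically by a poset. If for every $y\in Y$ the poset $\{i\mid y\in Y_i\}$ is non-empty and directed downwards, then $\hocolim Y_i\to Y$ is a weak equivalence \cite[Theorem A.3.1]{Lur}.
\end{enumerate}

A dg category is \emph{weighted} if its morphism complexes are direct sums of subcomplexes indexed by a weight $\nu\in\Z_{\ge0}$, which is additive under composition. An element of degree $h$ and weight $\nu$ has \emph{total degree} $h+\nu$, and $\cC^{\tot}$ denotes $\cC$ graded by total degree. Both this operation and forgetting the weights commute with colimits and tensor products. Non-zero weights will only occur for $k=\F_2$, so no signs arise.

\subsection{Stiefel-Whitney classes}\label{SS:SW}
Let $\sw$ denote the total Stiefel-Whitney class. Sullivan's Stiefel-Whitney homology classes are defined for mod $2$ Euler constructible functions, are additive, and commute with push-forward \cite{FM97}. We need the following consequence. If $\mu_i:Z_i\to Z$ are finitely many analytic maps between closed real analytic manifolds, and $\sum_i\chi(\mu_i^{-1}(a))$ is even for every $a\in Z$, then
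\[
\sum_i\mu_{i*}\big(\sw(Z_i)\cap[Z_i]\big)=0\quad\text{in }H_*(Z;\F_2).
\]

\section{Path spaces from local data}\label{S:systems}

In this section and the next, $G$ and $H$ are connected. Let $\cB$ be the set consisting of the regular points of $X$ and of the balls which are small for both actions, ordered by inclusion. A \emph{system} on $X_q$ is a functor $\cC$ from $\{B\in\cB\mid B\subset X_q\}$ to connected dg categories. For open $U\subset X_q$ we put
\[
\cC(U)=\hocolim_{B\subset U}\cC(B).
\]
The basic example is $\cP_M(B)=k[\hat B]$. The balls are cofinal in the indexing poset, so facts (2) and (4) give $\cP_M(U)\simeq k[\hat U]$.

We call a morphism of systems $f:\cA\to\cC$ \emph{exact} if, for every ball $B$ and every regular $x\in B$, the maps
\begin{equation}\label{E:exact}
\cA(B)\otimes_{\cA(x)}\cC(x)\to\cC(B),\qquad \cC(x)\otimes_{\cA(x)}\cA(B)\to\cC(B)
\end{equation}
are quasi-isomorphisms of bimodules. Two types will occur.
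\begin{enumerate}
\item[(I)] $f:\cP_M\to\cC$, where $\cC(x)=k$ has the single object $x$. Exactness says that $C_*\Omega_B(L_x,p)\to\cC(B)(x,fp)$ is a quasi-isomorphism for $p\in\hat B$, and likewise for reversed paths.
\item[(II)] $\cC\to\cD$, where $\cC(x)=k$ and $\cD(x)$ is a non-zero finite dimensional algebra in degree $0$. Exactness says that $\cC(B)(x,y)\otimes\cD(x)$ and $\cD(y)\otimes\cC(B)(x,y)$ map quasi-isomorphically to $\cD(B)(x,y)$, for regular $x,y\in B$.
\end{enumerate}

\begin{lemma}\label{L:global}
If $f$ is exact, the maps \eqref{E:exact} remain quasi-isomorphisms when $B$ is replaced by any open set $U\subset X_q$ containing $x$. If $f$ is of type {\rm(I)}, then $\cC(U_1\cup U_2)$ is the pushout of $\cC(U_1)\leftarrow\cC(U_1\cap U_2)\to\cC(U_2)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the first map. It is a quasi-isomorphism precisely when $f^*$ commutes with induction from $x$ to $B$. Let $x\in B_1\subset B$. As $\cC(B_1)$ is connected, its modules are generated under colimits by those induced from $x$. Hence $f^*$ commutes with induction from $B_1$ to $B$. Equivalently, its right adjoint $f_*$ commutes with restriction from $B$ to $B_1$.

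It follows that the right adjoint of
\[
f^*:\lim_{B\subset U}\Mod\cC(B)\to\lim_{B\subset U}\Mod\cA(B)
\]
is computed termwise, so it commutes with restriction from $U$ to $x$. Passing back to left adjoints gives the first claim.

The pushout in the second claim is the colimit of $\cC$ over the members of $\cB$ contained in $U_1$ or in $U_2$. The argument above applies to this poset too, and the colimit of $\cP_M$ over it is $k[\hat U_1\cup\hat U_2]$. So the functor from the pushout to $\cC(U_1\cup U_2)$ is essentially surjective, and the morphism complexes on both sides are identified with $C_*\Omega_{U_1\cup U_2}(L_x,p)$.
\end{proof}

We now take length into account. Fix regular points $x,y\in U$ and $p\in L_y$. A \emph{tube} $\alpha$ in $U$ consists of a partition $0=t_0<\dots<t_r=1$ and of members
\[
\{x\}=B_0'\subset B_1\supset B_1'\subset\dots\subset B_r\supset B_r'=\{y\}
\]
of $\cB$ in $U$, all of which except the first and last are balls. Put $\alpha(t_i)=B_i'$, and $\alpha(t)=B_i$ for $t_{i-1}<t<t_i$. A path $c$ \emph{lies in} $\alpha$ if $c(t)\in\alpha(t)$ for all $t$. We write $\alpha\le\beta$ if the partition of $\alpha$ refines that of $\beta$ and $\alpha(t)\subset\beta(t)$ for all $t$.

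Let $\Omega_\alpha\subset\Omega_U(L_x,p)$ be the open set of paths whose projection lies in $\alpha$. We call $\alpha$ \emph{$T$-good} if, for both actions and all $T'\ge T$, the inclusion $\Omega_\alpha\cap\{\ell^h<T'\}\subset\Omega_\alpha$ is a weak equivalence.

\begin{lemma}\label{L:tubes}
Let $c$ be a path in $U$ from $x$ to $y$ of length $<T$, which lies in tubes $\beta_1,\dots,\beta_m$, $m\ge0$. Then $c$ lies in a $T$-good tube $\alpha$ in $U$ with $\alpha\le\beta_j$ for all $j$.
\end{lemma}
\begin{proof}
Choose $0<\theta<1$ with $\operatorname{length}(c)<\theta T$. For a small ball $B$ centered at $z$, let $\rho_s:\hat B\to\hat B$ be the radial contraction towards $L_z$ by the factor $s\in[0,1]$. For $s>0$ it is the flow of $-\nabla\phi$ at time $-\log s$, where $\phi=\frac12\dist(\cdot,L_z)^2$. This flow is equivariant. So if $w$ is the part normal to the orbits of a vector carried by the flow, then $|w|^2$ has derivative $-2\operatorname{Hess}\phi(w,w)$.

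As we approach $L_z$, unit vectors normal to the orbits accumulate only at unit vectors normal to $L_z$, on which $\operatorname{Hess}\phi=1$. Hence, if the radius of $B$ is small enough, every path $\gamma$ in $\hat B$ satisfies
\begin{equation}\label{E:contract}
\ell^h(\rho_s\gamma)\le s^\theta\ell^h(\gamma)\le\big(1-\theta(1-s)\big)\ell^h(\gamma).
\end{equation}

For each $t$ choose a ball centered at $c(t)$ for which \eqref{E:contract} holds for both actions. Take it inside $U$, and inside every ball of the $\beta_j$ that contains $c(t)$. By Cousin's lemma there is a partition, refining those of the $\beta_j$, such that each arc $c([t_{i-1},t_i])$ lies in the chosen ball $B_i$ around one of its own points $z_i$. Choose the balls $B_i'\ni c(t_i)$ so small that the resulting tube satisfies $\alpha\le\beta_j$, and that
\[
R(\gamma):=\sum_i\big(\dist(z_i,\pi\gamma(t_{i-1}))+\dist(z_i,\pi\gamma(t_i))\big)<\theta T\qquad\text{for all }\gamma\in\Omega_\alpha .
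\]
Deform $\gamma\in\Omega_\alpha$ on each interval of the partition as follows: move radially inwards, follow $\rho_s\gamma$, and move radially outwards. The resulting path $\gamma_s\in\Omega_\alpha$ satisfies
\[
\ell^h(\gamma_s)\le(1-s)R(\gamma)+\big(1-\theta(1-s)\big)\ell^h(\gamma).
\]
The right hand side is a convex combination of $R(\gamma)/\theta$ and $\ell^h(\gamma)$, so the deformation preserves $\{\ell^h<T'\}$ for $T'\geq T$. Since $\rho_0\gamma$ lies in an orbit, $\ell^h(\gamma_0)=R(\gamma)<T$. Thus $\alpha$ is $T$-good.
\end{proof}

For a system $\cC$ and a tube $\alpha$, consider the $\cC(y)$-$\cC(x)$-bimodule
\[
\cC(\alpha)=\cC(B_r)\otimes_{\cC(B'_{r-1})}\dots\otimes_{\cC(B_1')}\cC(B_1).
\]
Composition makes this a functor of $\alpha$. Let $\cC^T_U(x,y)$ be its colimit over the $T$-good tubes in $U$. There are natural maps $\cC^T_U(x,y)\to\cC^{T'}_U(x,y)\to\cC(U)(x,y)$ for $T\le T'\le\infty$.

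\begin{proposition}\label{P:filtered}
Exact morphisms of types {\rm(I)} and {\rm(II)} induce isomorphisms
\[
H_*\Omega^T_U(L_x,p)\cong H_*\cC^T_U(x,y)\qquad\text{and}\qquad H_*\cC^T_U(x,y)\otimes\cD(x)\cong H_*\cD^T_U(x,y),
\]
respectively. They are compatible with increasing $T$ and with the isomorphisms of Lemma \ref{L:global}.
\end{proposition}
\begin{proof}
Tensoring with $\cC(\alpha)$ is a composition of inductions and restrictions. For an exact $f:\cA\to\cC$, both commute with $f^*$. So $\cA(\alpha)\otimes_{\cA(x)}\cC(x)\to\cC(\alpha)$ is a quasi-isomorphism, natural in $\alpha$. Taking the colimit settles type (II).

In type (I), the left hand side evaluated at $p$ is $C_*\Omega_\alpha$, because $\Omega_\alpha$ is the iterated homotopy fiber product of $L_x\to\hat B_1\leftarrow\hat B_1'\to\dots\to\hat B_r\leftarrow\{p\}$. With colimits taken over $T$-good tubes, we have
\[
\hocolim\Omega_\alpha\simeq\hocolim\big(\Omega_\alpha\cap\{\ell^h<T\}\big)\simeq\{\ell^h<T\}\simeq\Omega^T_U(L_x,p).
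\]
The second equivalence holds by Lemma \ref{L:tubes} and fact (4), and the third by Lemma \ref{L:gauge}. All of these maps are induced by inclusions, which gives the compatibilities.
\end{proof}

\section{The proof of Theorem \ref{T:C}}\label{S:C}

We will construct weighted systems $\cC_M$ and $\cC_N$ on $X$, with exact morphisms $\cP_M\to\cC_M^{\tot}$ and $\cP_N\to\cC_N^{\tot}$ of type (I). After forgetting the weights, we will join them by exact morphisms of type (II):
\begin{equation}\label{E:zigzag}
\cC_M\to\cD_M\leftarrow\cC_X\to\cD_N\leftarrow\cC_N .
\end{equation}
We describe the constructions for $M$. Those for $N$ are identical.

\subsection{Strata of codimension at most two}
For $B\subset X_2$, let $\cC_X(B)$ be the $k$-linear span of the orbifold fundamental groupoid of $B$, with the regular points as objects, placed in degree $0$. It is generated by paths in the regular part and by one reflection for each face.

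If $X$ has no boundary, we put $\cC_M=\cD_M=\cC_X$ on $X_2$, with all weights zero. In that case $\hat X_2\to X_2$ is an orbifold fiber bundle. It induces a morphism $\cP_M\to\cC_M$, which is exact because it identifies $F$ with the local group $W$.

In the rest of this subsection $X$ has boundary, so $k=\F_2$. Let $U$ be an open set or a regular point. For regular $x\in U$, let $I_x$ be the local system on $\hat U$ induced from the constant one on $L_x$. Its stalk at $p$ is $C_*\Omega_U(L_x,p)$. Define a $k$-linear category $\cE(U)$, whose objects are the regular points of $U$, by
\[
\cE(U)(x,y)=\operatorname{Ext}^*(I_y,I_x)=H^*(L_y;I_x).
\]
Induction makes it functorial in $U$. Restriction to $p\in L_y$ gives a map $\ev_p:\cE(U)(x,y)\to H_*\Omega_U(L_x,p)$. On $X_2$ we define $\cD_M(B)$ to be $\cE(B)$, \emph{placed entirely in degree $0$}. Thus $\cD_M(x)=H^*(L_x)$.

If $B$ is centered at $z$, Poincar\'e duality gives
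\[
\cE(B)(x,y)=H_*(L_x\times_{L_z}L_y).
\]
Composition becomes convolution of correspondences (cf.\ \cite[Section 8.6]{CG97}), and $\ev_p$ becomes intersection with the fiber over $p$. Give a class of dimension $\dim L_x+\nu$ the weight $\nu$, so that $\ev_p$ turns weight into degree. A path in the regular part defines an isomorphism of weight $0$, which we call a \emph{transport}.

Let $B$ be centered at a point $z$ with $\cd(z)=1$, lying on a face $s$. Then $L_x\to L_z$ is the sphere bundle of the normal bundle $\mathcal N_s$ of the stratum, with fiber $S^{m_s}$, $m_s\ge0$. Put $Z_s=L_x\times_{L_z}L_x$ and
\[
\sigma_s=\begin{cases}[Z_s]&m_s>0,\\ 1+[Z_s]&m_s=0,\end{cases}\qquad\qquad r_s=1+\sw(\mathcal N_s)\cap[Z_s].
\]
These elements are compatible with transports and with inclusions of such balls. So they are defined for each face of any ball in $X_2$. The $\sigma_s$ are the usual divided difference operators when $m_s>0$. The $r_s$ are mod $2$ analogues of the operators that produce Chern-Schwartz-MacPherson classes of Schubert cells \cite{AM16}.

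Let $\cC_M(B)\subset\cD_M(B)$ be the $k$-linear subcategory generated by the transports and the $\sigma_s$. This defines a weighted system on $X_2$, concentrated in degree $0$.

\begin{lemma}\label{L:ranktwo}
Sending paths to transports and reflections to the $r_s$ defines a morphism $\cC_X\to\cD_M$. Intersection with a fiber of either projection of $L_x\times_{L_z}L_y$ maps both $\cC_X(B)(x,y)$ and $\cC_M(B)(x,y)$ isomorphically onto $H_*(F)$. Consequently, $\cC_X\to\cD_M$ and $\cC_M\to\cD_M$ are exact.
\end{lemma}
\begin{proof}
The last claim follows from the second by the Leray-Hirsch theorem. We may take $x=y$, and we write $L=L_x$ and $Z=L\times_{L_z}L$. If $B$ has no face, $L\to L_z$ is a regular covering with group $W$, and the transports are its deck transformations. If $B$ has one face, $F$ is a sphere, and $1,\sigma_s$ and $1,r_s$ restrict to bases of its homology. The relations $r_s^2=1$ and $\sigma_s^2\in\{0,1\}$ are checked below. So assume that $B$ has two faces and $W$ is dihedral of order $2g$. All classes involved are topological, so we may compute in the linear model $G\times_KV$.

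\emph{The Bruhat decomposition.} Consider the graph whose vertices are the points of the unit sphere of $V$ over the ends of the quotient $[0,\pi/g]$, and whose edges are the horizontal arcs covering this interval. The edges correspond to the points of $F$. By Dadok \cite{Dad85}, $K^0$ has the same orbits on $V$ as the isotropy representation of a non-positively curved symmetric space of rank two, possibly with a Euclidean factor. Our graph is a subdivision of the Tits boundary of that space, which has diameter $\pi$ and girth $2\pi$ \cite{BGS85}. It is therefore a generalized $g$-gon, not necessarily thick.

For a word $\bs=(s_1,\dots,s_l)$ in the two faces, let $Z_\bs$ be the closed analytic manifold of all $(p_0,\dots,p_l)\in L^{l+1}$ with $(p_{i-1},p_i)\in Z_{s_i}$. Let $Z_\bs^\circ$ be the subset where $p_{i-1}\ne p_i$ for all $i$, and define $\mu_\bs:Z_\bs\to Z$ by $\mu_\bs(p_0,\dots,p_l)=(p_0,p_l)$. The polygon property gives a decomposition $Z=\bigsqcup_{w\in W}Z(w)$ with the following property. If $\bs$ is a reduced word for $w$, then $\mu_\bs$ maps $Z^\circ_\bs$ bijectively onto $Z(w)$, and maps the rest of $Z_\bs$ to pieces indexed by shorter elements.

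\emph{Relations among the $r_s$.} The tangent bundle of $Z_\bs$ is stably the sum of the pull-backs of $TL$ and of the $\mathcal N_{s_i}$. Hence the product of the $r_{s_i}$ along $\bs$ equals
\[
\sw(L)^{-1}\cap\sum_{\bs'}\mu_{\bs'*}\big(\sw(Z_{\bs'})\cap[Z_{\bs'}]\big),
\]
where $\bs'$ runs over the $2^l$ subwords and $\sw(L)$ is pulled back from the first factor. By Section \ref{SS:SW}, this class depends only on the function $a\mapsto\sum_{\bs'}\chi(\mu_{\bs'}^{-1}(a))$ modulo $2$. For $\bs=(s,s)$ this is the indicator function of the diagonal, as $\chi(S^{m_s})$ is even. In general, by inclusion and exclusion, it is the compactly supported Euler characteristic of $\mu_\bs^{-1}(a)\cap Z^\circ_\bs$. For both reduced words of the longest element $w_0$, it is thus the indicator function of $Z(w_0)$. So the $r_s$ satisfy the Coxeter relations, which proves the first claim.

\emph{Relations among the $\sigma_s$.} If $m_s>0$, then $\sigma_s^2=0$, since $Z_{(s,s)}$ maps to the manifold $Z_s$ of lower dimension. If $m_s=0$, then $\sigma_s$ is the graph of an involution, so $\sigma_s^2=1$. The product of the $\sigma_{s_i}$ along $\bs$ is the push-forward of the fundamental class of the closure of $Z_\bs^\circ$, which is a connected component of $Z_\bs$. For a reduced word of $w_0$, this closure has the largest dimension among reduced words, namely $\dim Z$. It maps with degree one to the component of $Z$ containing $Z(w_0)$. So the braid relation holds. It follows that $\cC_M(B)(x,x)$ is spanned by the products $\sigma_w$, $w\in W$, taken along reduced words.

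\emph{Bases.} The sets $Z(w)$ cut a fiber of either projection into pieces homeomorphic to Euclidean spaces, since each is an iterated bundle of punctured spheres. The union of the pieces with $w$ of length $\le j$ is closed. The restrictions of $\sigma_w$ and $r_w$ to the fiber are supported on the piece of $w$ together with shorter pieces. On the piece of $w$, both give the Borel-Moore fundamental class. By induction on $j$, both families restrict to bases of $H_*(F)$.
\end{proof}

\subsection{The system $\cC_M$}
We extend $\cC_M$ to $X$ by induction on $q$. If $\cd(B)=q\ge3$, let $\cC_M(B)$ be the truncation of $\cC_M(B^*)$ to \emph{total} degrees $\le d$. This is a weighted dg category. It is functorial in $B$, because $d$ is constant along inclusions of balls with the same $\cd$.

\begin{proposition}\label{P:model}
There is an exact morphism $f:\cP_M\to\cC_M^{\tot}$ on $X$.
\end{proposition}
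\begin{proof}
Write $\cC=\cC_M^{\tot}$. By adjunction we need a natural transformation $\hat B\to|\cC(B)|$. On $X_0$ it is induced by $\pi$. If $X$ has no boundary, it has already been defined on $X_2$.

Suppose that $f$ is defined and exact on $X_{q-1}$. For $\cd(B)=q$ it gives a map $\hat B^*\to|\cC(B^*)|\to|\cC(B)|$. For balls $B_1\subset B$ with $\cd=q$, consider the space of extensions of $\hat B_1^*\to|\cC(B)|$ to $\hat B_1$. The space of extensions of $f$ to $X_q$ is the homotopy limit of these spaces. So it is enough to find in each of them a contractible component, compatibly with inclusions. Recall that $\hat B^*\to\hat B$ has homotopy fiber $S^{d+q-1}$. Moreover $\pi_i|\cC(B)|=0$ for $i>d+1$, by Lemma \ref{L:ranktwo} or by definition. We check exactness on one side, the other being symmetric under reversal of paths.

\emph{The case $q=1$.} Here $|\cC(B^*)|$ is contractible and $|\cC(B)|$ is a $K(\Z/2,d+1)$. By the Thom isomorphism, the space of extensions has contractible components, indexed by $H^{d+1}(\hat B,\hat B^*)=\F_2$. We choose the Thom class. The resulting map $F=S^d\to\Omega|\cC(B)|$ is essential, so $H_*(F)$ maps isomorphically onto the span of $1$ and $\sigma_s$. Thus $f$ is exact, and the isomorphism in (I) is inverse to $\ev_p$.

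\emph{The case $q=2$.} For open $U\subset X_1$, Lemma \ref{L:global} gives $f^*\cC(U)(x,\cdot)\simeq I_x$. By the Yoneda lemma we obtain a functor $e:H_*\cC(U)\to\cE(U)$, natural in $U$, such that $\ev_p\circ e$ is inverse to the isomorphism of Lemma \ref{L:global}. It fixes the transports. It also fixes $\sigma_s$: over a ball with one face, $e(\sigma_s)$ and $\sigma_s$ are top dimensional classes of $Z_s$ with the same restriction to a fiber, and $L_x$ is connected.

Now let $\cd(B)=2$. We claim that $H_*\cC(B^*)$ is generated by transports and the $\sigma_s$. This is clear if $B$ has no face, as then $B^*\simeq S^1$. Otherwise, cover $B^*$ by the complements of its two faces. Their intersection is regular and contractible. The preimage of each is homotopy equivalent to that of a ball with one face. By Lemma \ref{L:global}, $\cC(B^*)$ is then the free product of the two algebras $k\oplus k\sigma_s$, which proves the claim.

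Hence the composite $H_*\cC(B^*)\xrightarrow{e}\cE(B^*)\to\cE(B)$ equals the natural functor to $\cC(B)\subset\cE(B)$. Therefore
\begin{equation}\label{E:square}
H_*\Omega_{B^*}(L_x,p)\cong H_*\cC(B^*)(x,y)\to\cC(B)(x,y)\xrightarrow[\cong]{\ \ev_p\ }H_*\Omega_B(L_x,p)
\end{equation}
is the map induced by inclusion.

The space of extensions is empty or contractible, and the only obstruction is the class of $S=S^{d+1}\to|\cC(B)|$. Take $p\in S\cap L_x$. The obstruction is detected in $H_d\cC(B)(x,x)$ by the family $S^d\to\Omega S\to\Omega_{B^*}(L_x,p)$. This family becomes null-homotopic in $\Omega_B(L_x,p)$, so the obstruction vanishes by \eqref{E:square}. Finally, \eqref{E:square} is onto by \eqref{E:local}. So the map $H_*\Omega_B(L_x,p)\to\cC(B)(x,y)$ given by the extension is inverse to $\ev_p$, and $f$ is exact.

\emph{The case $q\ge3$.} Now $S$ is $(d+1)$-connected, so the spaces of extensions are contractible. Also $\Omega S$ is $d$-connected. By \eqref{E:local}, $C_*\Omega_B(L_x,p)$ is the truncation of $C_*\Omega_{B^*}(L_x,p)$ to degrees $\le d$. Exactness follows from Lemma \ref{L:global} applied to $B^*$.
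\end{proof}

\subsection{The degree of truncation}
The number $d$ and the weights depend on the action. We now show that the truncation defining $\cC_M(B)$ can be described without them.

Fix $B$ with $\cd(B)=q\ge3$, and let $P=H_*\cC_M(B^*)(x,y)$. Transports identify these bigraded spaces for all regular $x,y\in B$. Split $P=\bar P\oplus J$ into the parts of total degree $\le d$ and $>d$. Then $\bar P=H_*\cC_M(B)(x,y)\cong H_*(F)$.

\begin{lemma}\label{L:short}
Let $v,v'\in V$ be unit vectors of principal type, and identify $F$ with $Kv$. Let $0<t<2$ be a regular value of $a\mapsto|a-v'|$ on $F$, and put $F_t=\{a\in F\mid |a-v'|<t\}$. Let $x=\pi(\exp\epsilon v)$ and $y=\pi(\exp\epsilon v')$. For small $\epsilon>0$, the image of $H_*(\cC_M)^{t\epsilon}_{B^*}(x,y)\to P$ lies in $\bar P$ and equals the image of $H_*(F_t)\to H_*(F)$. In particular, the latter is a bigraded subspace.
\end{lemma}
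\begin{proof}
Let $p=\exp\epsilon v'$, and rescale the metric by $1/\epsilon$ around $o$. Then $M$, $L_x$ and $\hat B\setminus\hat B^*$ converge smoothly on compact sets to $T_oM$, $T_oL_z\times F$ and $T_oL_z\times V_0$. Since $t<2$, for small $\epsilon$ all paths of length $<t\epsilon$ from $L_x$ to $p$ stay in $\hat B^*$.

The space of these paths retracts onto the minimal geodesics among them, that is, onto the part of $L_x$ at distance $<t\epsilon$ from $p$. By transversality, this part is isotopic after rescaling to
\[
\{(u,a)\in T_oL_z\times F\mid |u|^2+|a-v'|^2<t^2\}\simeq F_t .
\]
So $\Omega^{t\epsilon}_{B^*}(L_x,p)\to\Omega_B(L_x,p)$ is equivalent to the inclusion $F_t\subset F$. As $F_t$ has no homology above degree $d$, the lemma follows from Proposition \ref{P:filtered}.
\end{proof}

In the next statement, degree means the homological degree $h$, not the total degree.

\begin{proposition}\label{P:gap}
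Let $h_M(B)$ be the largest degree occurring in $\bar P$. Then $J$ lies in degrees $>h_M(B)$. Hence $\cC_M(B)\simeq\tau_{\le h_M(B)}\cC_M(B^*)$.
\end{proposition}
\begin{proof}
If $X$ has no boundary, all weights vanish and there is nothing to prove. So let $k=\F_2$, and put $n=\dim S=d+q-1$.

\emph{Step 1: the subspace $H_d(F)\subset\bar P$ lies in a single degree $h_0$.} For each component $F_i$ of $F$, consider the convex function $v'\mapsto\max_{a\in F_i}\langle a,-v'\rangle$. Its gradient exists almost everywhere and lies in $-F_i$. So no two of these functions agree on an open set. For a generic unit vector $v'$, the maxima of $|a-v'|$ over the components are therefore distinct and less than $2$. Choose $t$ so that $F_t$ contains exactly one component of $F$. By Lemma \ref{L:short}, the fundamental class of that component is bihomogeneous.

The components of $F$ correspond to those of $\Omega_{B^*}(L_x,p)$. The group $\pi_1(\hat B^*,p)$ permutes them transitively, because $L_x$ is connected. It acts on $P$ by composition with elements of total degree $0$, which have degree and weight $0$. So the fundamental classes of all components have the same degree.

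\emph{Step 2: a Gysin map.} From now on take $x=y$, so that $P$ is an algebra with quotient $\bar P$, and take $F=S\cap L_x$. Let $Q$ be the restriction of the module $\cC_M(B)(x,\cdot)$ to $\cC_M(B^*)$. For open $U\subset B^*$, let $\cH(U)$ be the weighted complex of derived endomorphisms of $Q$ over $\cC_M(U)$. Here degrees and weights may be negative. Put $E=H_*\cH(B^*)$.

Let $R\subset B^*$ be the image of $V_0\times\R_{>0}F$. It is contractible, closed in $B^*$, and a submanifold of codimension $q-1$ of the regular part. Over regular open sets, $\cC_M(U)\simeq k[U]$. Apply the second part of Lemma \ref{L:global} to $B^*\setminus R$ and a tubular neighborhood of $R$. It shows that the fiber of $\cH(B^*)\to\cH(B^*\setminus R)$ is $\End_k(Q(x))$, shifted down by $q-1$. We obtain a map
\[
\iota:\End_k(\bar P)\to E,
\]
which preserves weight and lowers degree by $q-1$. For $\lambda\in\bar P^*$, define $\phi_\lambda\in\End_k(\bar P)$ by $\phi_\lambda(a)=\lambda(a)1$. We claim that $\lambda\mapsto\iota(\phi_\lambda)$ is injective.

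By naturality, $f^*\iota(\phi)$ is the image of the constant section $\phi$ under the Gysin map of $\hat R\subset\hat B^*$, with coefficients in $\End(f^*Q)$. Restrict this class to $S$, which meets $\hat R$ transversally in $F$. The local system $f^*Q$ extends over the disc bounded by $S$, which trivializes it on $S$. Fix an equivalence $f(o)\simeq x$ in $\cC^{\tot}_M(B)$. Along $F$, this trivialization differs from the one pulled back from $R$ by the map $g:F\to\operatorname{Aut}(x)$ obtained by applying $f$ to the radii.

The two exactness conditions for $f$ over $B$ say that $g$ and its pointwise inverse $\bar g$ induce isomorphisms $g_*,\bar g_*:H_*(F)\to\bar P$. The integral of $f^*\iota(\phi)$ over $S$ is the integral of $g\phi\bar g$ over $F$, an element of $\End_k(\bar P)$. Write the diagonal class of $F\times F$ as $\sum a_i\otimes b_i$. For $\phi=\phi_\lambda$, this integral sends $1$ to
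\[
\sum_i g_*(a_i)\,\lambda(\bar g_*b_i)=g_*\big((\lambda\circ\bar g_*)\cap[F]\big).
\]
By Poincar\'e duality on $F$, this is non-zero when $\lambda\ne0$. The claim follows.

\emph{Step 3: counting degrees.} Let $P_0\subset P$ be the subalgebra of total degree $0$, and let $\Xi\subset J$ be the part of total degree $n-1$. The algebra $H_*(\Omega S)$ is polynomial on a class of degree $n-1>d$. By \eqref{E:local} for reversed paths, $J$ is the free left $P$-module on this class. Thus $J=P\otimes_{P_0}\Xi$, and $\Xi$ is free of rank one over $P_0$ if the bigrading is ignored.

The fiber of $\cC_M(B^*)(x,\cdot)\to Q$ has the projective homology module $J$. Apply derived $\Hom(\cdot,Q)$ to this fiber sequence. It shows that, in negative total degrees, $E$ is a bigraded quotient of
\[
E'=\Hom_{P_0}(\Xi,\bar P),\quad\text{with all degrees lowered by }1.
\]
The classes $\iota(\phi_\lambda)$ all have negative total degree.

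In total degree $-n$, the space $E'$ is $\Hom_{P_0}(\Xi,P_0)$. Its dimension is $\dim P_0=\dim H_d(F)$. By Step 2, the classes $\iota(\phi_\lambda)$ with $\lambda\in H_d(F)^*$ span a subspace of $E$ of this dimension and total degree. By Step 1, they have degree $-h_0-(q-1)$. So all of $E'$ in total degree $-n$ has this degree. Since each homogeneous summand of $\Xi$ is projective over $P_0$, it follows that $\Xi$ lies in degree $h_0+q-2$.

Consequently, $J$ lies in degrees $\ge h_0+q-2>h_0$, and $E'$ lies in degrees $\ge-h_0-(q-1)$. If $\bar P$ is non-zero in degree $h$, Step 2 gives a non-zero class of degree $-h-(q-1)$ in a quotient of $E'$. Hence $h\le h_0$. So $h_M(B)=h_0$, and the proposition follows.
\end{proof}

We can now compare the two actions.

\begin{proof}[Proof of Theorem \ref{T:C}]
By Remark \ref{R:connected} we may assume that the groups are connected. The exact morphisms \eqref{E:zigzag} have been constructed on $X_2$. Suppose that they exist on $X_{q-1}$, with $q\ge3$, and let $\cd(B)=q$.

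We claim that $h_M(B)=h_N(B)$. Choose two generic directions at the center of $B$, orthogonal to its stratum, and let $x,y$ lie at distance $\epsilon$ in these directions. For both actions, the corresponding vectors satisfy $-v'\notin Kv$. So we can choose $t<2$ with $F_t=F$ for both. By Lemma \ref{L:short}, for small $\epsilon$ the number $h_M(B)$ is the largest degree in which
\[
H_*\cC^{t\epsilon}_{B^*}(x,y)\to H_*\cC(B^*)(x,y)
\]
is non-zero for $\cC=\cC_M$. The same holds for $h_N(B)$ with $\cC=\cC_N$. By Proposition \ref{P:filtered}, each morphism in \eqref{E:zigzag} tensors this map with a non-zero vector space of degree $0$. So this largest degree is the same for all five systems, which proves the claim.

Call the common value $h(B)$. If $B_1\subset B$ and $\cd(B_1)=q$, then $\cC_M(B_1^*)\simeq\cC_M(B^*)$ by Section \ref{SS:orbit} and Lemma \ref{L:global}. Hence $h(B_1)=h(B)$. We can therefore extend the whole diagram \eqref{E:zigzag} to $X_q$ by the rule
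\[
\cC(B)=\tau_{\le h(B)}\cC(B^*).
\]
For $\cC_M$ and $\cC_N$ this is naturally equivalent to the earlier definition: by Proposition \ref{P:gap}, both truncations map quasi-isomorphically to their common quotient. Truncation commutes with tensoring by a vector space in degree $0$, so the extended morphisms are exact by Lemma \ref{L:global}. This completes the induction.

Now let $L$ lie over $x$ and $p$ over $y$. By Propositions \ref{P:filtered} and \ref{P:model}, the first map in Theorem \ref{T:C} is
\[
H_*(\cC_M)^T_X(x,y)\to H_*(\cC_M)^{T'}_X(x,y).
\]
After tensoring with $\cD_M(x)$, this map and the corresponding map for $\cC_X$ become isomorphic. Since $\cD_M(x)$ is non-zero and finite dimensional, they have the same rank. The same applies to $N$. If $X$ has no boundary, degree and total degree coincide, so the ranks agree in each degree.
\end{proof}

\section{The proof of Theorems \ref{T:A} and \ref{T:B}}\label{S:AB}

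For a principal orbit $L\subset M$ and a point $p$ in a principal orbit, let $\beta_M(T)$ be the rank of $H_*\Omega^T(L,p)\to H_*\Omega(L,p)$. Define $\beta_N$ using the same points of $X$. Theorem \ref{T:C} gives $\beta_M=\beta_N$. It remains to relate these functions to loop spaces.

\begin{lemma}\label{L:growth}
If $M$ is simply connected, there is a constant $C$ such that, for all $i\ge1$,
\[
\beta_M(i)\le C\,s_M(Ci;k)\qquad\text{and}\qquad s_M(i;k)\le Ci^C\beta_M(Ci).
\]
\end{lemma}
\begin{proof}
The constant $C$ may change from line to line. For a map $Y\to M$, let $\Phi(Y)$ be its homotopy fiber, and put $b(Y,i)=\sum_{j\le i}\dim H_j\Phi(Y)$. Thus $\Phi(L)=\Omega(L,p)$.

The inclusion $\Omega^i(L,p)\to\Omega(L,p)$ factors up to homotopy through a manifold of broken geodesics of dimension $\le Ci$. So $\beta_M(i)\le b(L,Ci)$. The Serre spectral sequence of $\Omega M\to\Phi(L)\to L$ has constant coefficients, so $b(L,i)\le\dim H_*(L)\cdot s_M(i;k)$. This proves the first inequality.

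Next, $b(L,i)\le\beta_M(Ci)$ by the following argument of Gromov \cite{Gro78} (cf.\ \cite[Proposition 3.3]{KR25}). Triangulate $M$ with $L$ a subcomplex and $p$ a vertex. Then $\Omega(L,p)$ is homotopy equivalent to a cell complex of piecewise linear paths. A path in its $i$-skeleton has at most $2i$ segments outside the $1$-skeleton of $M$. As $M$ is simply connected, there is a Lipschitz homotopy from the identity to a map $\psi:M\to M$ that collapses the $1$-skeleton to a point. Replace each path $\gamma$ by $\psi\circ\gamma$, joined to the endpoints of $\gamma$ by the tracks of the homotopy. This self-map of $\Omega(L,p)$ is homotopic to the identity, and it takes the $i$-skeleton into $\Omega^{Ci}(L,p)$.

It remains to show that $s_M(i;k)\le Ci^Cb(L,i)$. We may replace $L$ by one of its components, and $G$ by a finite cover $\mathbb T\times G'$ of its identity component, where $\mathbb T$ is a torus and $G'$ is simply connected. Write $L=G/K$ and $L_0=G/K^0$.

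Principal orbits of a connected compact group in a closed, simply connected manifold are nilpotent spaces \cite[Theorem A]{KR24}. So the finite group $K/K^0$ is nilpotent and acts nilpotently on $H_*(L_0)$. Split it as $\Gamma_1\times\Gamma_2$, where $\Gamma_1$ is the Sylow subgroup for the characteristic of $k$, and is trivial in characteristic $0$. The order of $\Gamma_2$ is invertible in $k$, so $\Gamma_2$ acts trivially on $H_*(L_0)$. Hence $L_0\to L_0/\Gamma_2$ is a homology isomorphism, and so is $\Phi(L_0)\to\Phi(L_0/\Gamma_2)$ by the Serre spectral sequence. The map $\Phi(L_0/\Gamma_2)\to\Phi(L)$ is a covering with group $\Gamma_1$, and $k[\Gamma_1]$ has only trivial composition factors. Therefore $b(L_0,i)\le|\Gamma_1|\,b(L,i)$.

The map $\Phi(G)\to\Phi(L_0)$ is a principal $K^0$-bundle. The map $\Phi(\mathbb T)\to\Phi(G)$ is pulled back from the path fibration of $G'$, and $H_*(\Omega G')$ grows polynomially. The two Serre spectral sequences give $b(\mathbb T,i)\le Ci^Cb(L_0,i)$.

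Finally, the orbit map $\mathbb T\to M$ is null-homotopic. Indeed, contract the orbit of one circle factor, move this contraction by the remaining factors, and repeat. So $\Phi(\mathbb T)\simeq\mathbb T\times\Omega M$, and $s_M(i;k)\le b(\mathbb T,i)$.
\end{proof}

\begin{lemma}\label{L:slow}
If $N$ has zero topological entropy, then it has subexponential loop growth over every field. If $N$ has subexponential loop growth over $k$, then $\beta_N$ is subexponential.
\end{lemma}
\begin{proof}
Let $D$ be the diameter of $N$, let $a$ be the base point, and let $n_T(a,b)$ be the number of geodesics of length $\le T$ from $a$ to $b$. For every $b$, the inclusion $\Omega^TN\to\Omega^{T+2D}N$ factors up to homotopy through $\Omega^{T+D}(\{a\},b)$. By the Morse inequalities, its rank in homology is at most $n_{T+D}(a,b)$ for almost all $b$. The exponential growth rate of $\int_Nn_T(a,b)\,db$ is at most the topological entropy \cite[Theorem 3.27]{Pat99}. This proves the first claim.

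For the second, call a directed family of vector spaces $(A_T)$ \emph{slow} if the rank of $A_T\to A_{CT}$ is subexponential for some $C\geq 1$. If $A'_T\to A_T\to A''_T$ is a natural exact sequence and $T_0\le T_1\le T_2$, then
\[
\operatorname{rank}(A_{T_0}\to A_{T_2})\le\operatorname{rank}(A''_{T_0}\to A''_{T_1})+\operatorname{rank}(A'_{T_1}\to A'_{T_2}).
\]
So $A$ is slow if $A'$ and $A''$ are. Let $O$ be a non-empty, small convex open subset of the orbit $L'$. Contracting $O$ gives a homotopy equivalence $\Omega(O,p')\simeq\Omega N$, for which the maps and homotopies increase length by at most an additive constant. Hence $H_*\Omega^T(O,p')$ is slow. Cover $L'$ by finitely many such sets. By Mayer-Vietoris and induction on their number, $H_*\Omega^T(L',p')$ is slow. In particular $\beta_N$ is subexponential.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:A} and \ref{T:B}]
By Lemma \ref{L:growth} and Theorem \ref{T:C},
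\[
s_M(i;k)\le Ci^C\beta_M(Ci)=Ci^C\beta_N(Ci).
\]
Theorem \ref{T:A} now follows from Lemma \ref{L:slow} and the rational dichotomy. Theorem \ref{T:B} follows from the first inequality of Lemma \ref{L:growth}, applied to $N$.
\end{proof}

\section{Examples in characteristic different from two}\label{S:D}

The examples are classical Brieskorn manifolds, whose homology depends on the parity of the number of variables.

\begin{proof}[Proof of Theorem \ref{T:D}]
For $n\ge3$, give
\[
\Sigma_n=\{(z,w)\in\C^2\times\C^n\mid z_1^3+z_2^3+w_1^2+\dots+w_n^2=0,\ |z|^2+|w|^2=1\}
\]
the induced metric, and let $SO(n)$ act on $w$. An $SO(n)$-orbit in $\C^n$ is determined by the Gram matrix $a$ of $\operatorname{Re}w$ and $\operatorname{Im}w$, and every positive semidefinite $2\times2$ matrix occurs. The squared distance between the orbits with Gram matrices $a$ and $b$ is
\[
\tr a+\tr b-2\tr\big(a^{1/2}b\,a^{1/2}\big)^{1/2}.
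\]
Moreover, $\sum w_i^2=a_{11}-a_{22}+2\sqrt{-1}\,a_{12}$ and $|w|^2=\tr a$. So neither the metric space $(\C^2\times\C^n)/SO(n)$ nor the image of $\Sigma_n$ in it depends on $n$. Paths in the quotient lift to paths of the same length, so $\Sigma_n/SO(n)$ is this image with its induced length metric. Thus the orbit spaces are isometric.

By \cite[Sections 5, 8 and 9]{Mil68}, $\Sigma_n$ is an $(n-1)$-connected manifold of dimension $2n+1$. The groups $H_{n+1}(\Sigma_n;\Z)$ and $H_n(\Sigma_n;\Z)$ are the kernel and cokernel of $\varphi-1$, where the monodromy $\varphi\in GL_4(\Z)$ has finite order. Its eigenvalues are $(-1)^n\omega^{i+j}$, with $i,j\in\{1,2\}$ and $\omega$ a primitive cube root of unity.

If $n$ is odd, the characteristic polynomial of $\varphi$ is $(t+1)^2(t^2-t+1)$, so $\det(\varphi-1)=4$. Over a field of characteristic $\ne2$, a map $\Sigma_n\to S^{2n+1}$ of degree one is then a homology isomorphism. It induces an isomorphism on loop space homology, so $\Sigma_n$ is elliptic over that field.

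If $n$ is even, the eigenvalue $1$ has multiplicity two. So the minimal model of $\Sigma_n$ has two generators of degree $n$, and none of lower degree. Their three products vanish in $H^{2n}(\Sigma_n;\Q)=0$, so there are at least three generators of degree $2n-1$. For a rationally elliptic manifold of dimension $2n+1$, the degrees of the odd generators add up to at most $4n+1$ \cite{FH79}. Since $3(2n-1)>4n+1$, the manifold $\Sigma_n$ is not rationally elliptic. Hence it is not elliptic over any field.
\end{proof}

\begin{thebibliography}{MMR25}

\bibitem[AM16]{AM16} P. Aluffi and L. C. Mihalcea, \emph{Chern-Schwartz-MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. 152 (2016).

\bibitem[BGS85]{BGS85} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[BS58]{BS58} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958).

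\bibitem[CG97]{CG97} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Dad85]{Dad85} J. Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. 288 (1985).

\bibitem[FHT01]{FHT01} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem[FH79]{FH79} J. Friedlander and S. Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. 53 (1979).

\bibitem[FM97]{FM97} J. H. G. Fu and C. McCrory, \emph{Stiefel-Whitney classes and the conormal cycle of a singular variety}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[GM83]{GM83} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem[Gro78]{Gro78} M. Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978).

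\bibitem[GH87]{GH87} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. 26 (1987).

\bibitem[GWY19]{GWY19} K. Grove, B. Wilking and J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier 69 (2019).

\bibitem[GZ12]{GZ12} K. Grove and W. Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. 11 (2012).

\bibitem[KR23]{KR25} E. Khalili Samani and M. Radeschi, \emph{Rational ellipticity of $G$-manifolds from their quotients}, arXiv:2312.08202.

\bibitem[KR24]{KR24} E. Khalili Samani and M. Radeschi, \emph{On the topology of leaves of singular Riemannian foliations}, Rev. Mat. Iberoam. 40 (2024), 111--128.

\bibitem[Lur17]{Lur} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[LT10]{LT10} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010).

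\bibitem[MMR25]{MMR25} R. Mendes, A. Minuzzo and M. Radeschi, \emph{On the rational hyperbolicity problem}, arXiv:2512.23101.

\bibitem[Mil68]{Mil68} J. Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

\bibitem[Pat99]{Pat99} G. P. Paternain, \emph{Geodesic flows}, Birkh\"auser, 1999.

\bibitem[PP06]{PP06} G. P. Paternain and J. Petean, \emph{Zero entropy and bounded topology}, Comment. Math. Helv. 81 (2006).

\bibitem[To\"e07]{Toe07} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[Wie14]{Wie14} S. Wiesendorf, \emph{Taut submanifolds and foliations}, J. Differential Geom. 96 (2014); arXiv:1112.5965.

\end{thebibliography}

\end{document}
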